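# Shape-preserving interpolatory subdivision of arbitrarily high smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary interpolatory subdivision schemes are constructed that preserve convexity and have limits of any prescribed finite smoothness. First, an explicit rational six-point rule is proved to generate a $C^2$ function with positive second derivative from every strictly convex data set. This settles an existence question that Kuijt and van Damme had answered only numerically. Second, for every $n\ge3$, $2n$-point schemes are given for increasing data, for convex data and for convex planar polygons. They preserve the shape of the data and have the smoothness and approximation order of the linear $2n$-point Deslauriers–Dubuc scheme. The rules are local and independent of the scale of the data, and the data need not be dense or nearly uniform.

## 1. Introduction

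### 1.1. Scope

Interpolatory subdivision, introduced by Dubuc [8] and by Dyn et al. [10], is a standard tool for passing a smooth function or curve through given points. A stationary $2n$-point scheme refines a sequence $f=(f_i)_{i\in\mathbb Z}$ by

$$\hat f_{2i}=f_i,\qquad \hat f_{2i+1}=\Psi(f_{i-n+1},\dots,f_{i+n}),\tag{1.1}$$

with the same function $\Psi$ at every position and level. If $f^k$ is the result of $k$ steps, the limit is the continuous function $F$ with $F(2^{-k}i)=f^k_i$. The linear schemes of Deslauriers and Dubuc [5] reach any finite smoothness, but they do not preserve convexity or monotonicity. Nonlinear rules do preserve these properties. However, to our knowledge, no convexity-preserving scheme (1.1) has been proved to give $C^2$ limits for all strictly convex data. The difficulty is global: neighbouring second differences may differ by an arbitrarily large factor, and the scheme must even them out while keeping them positive.

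We resolve this problem for $C^2$ and for every higher order. For $C^2$, a correction of the harmonic mean rule suffices, and the proof rests on one polynomial identity. For higher orders, we pass from this rule to the Deslauriers–Dubuc rule through a weight that varies slowly with the logarithm of a dimensionless indicator. The same construction applies to increasing data. It also refines every convex planar polygon to a convex curve with positive curvature and the prescribed smoothness.

### 1.2. Related work

Linear $C^1$ interpolatory schemes cannot preserve convexity in general [15]. Dyn et al. [11] gave a nonlinear convexity-preserving scheme with continuous tangents. Kuijt and van Damme [16] and Floater and Micchelli [14] introduced the four-point harmonic mean scheme, which is $C^1$ for strictly convex data but not $C^2$ (see Section 4). Monotonicity-preserving $C^1$ schemes are analyzed by Kuijt and van Damme [18] and by Floater et al. [13]. The control of ratios of neighbouring differences, which we also use, comes from these works.

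The closest earlier work is that of Kuijt and van Damme [17]; see also [15]. They proposed rational six-point schemes that preserve convexity or monotonicity, and validated $C^2$ smoothness numerically because the algebra was too complicated for a proof. The idea of a rational six-point rule is thus theirs. We have not compared our formula with their family, and our claim in Section 2 concerns the proof. Further non-oscillatory six-point rules are studied by Donat et al. [7].

For planar curves, Albrecht and Romani [1] preserve convexity with $G^1$ limits, and Dyn and Hormann [9] give criteria for $G^1$ limits in terms of angles. The incenter scheme of Deng and Wang [4] is shape preserving and curvature continuous, but it refines points together with tangents and does not address higher smoothness. Ewald et al. [12] prove $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for classes of nonlinear schemes once the data are close to a uniformly spaced line. Ugail [20] recently obtained continuous curvature for a six-point geometric scheme on sufficiently dense admissible data.

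Blending rules by data-dependent weights is familiar from WENO subdivision [2]. Our stability argument for the blend is in the spirit of the theory of slowly varying linear systems [6].

### 1.3. Outline of this paper

Section 2 fixes the notation and proves contraction estimates that hold for all admissible data. It contains the six-point result, Theorem 2.3. Section 3 constructs the $2n$-point schemes and proves the main result, Theorem 3.3. Section 4 gives an example, and Section 5 states conclusions and limitations. Two technical lemmas are proved in Appendix A.

## 2. Contraction properties of shape indicators

### 2.1. Preliminaries

We write $\|\cdot\|$ for the supremum norm, and $\Delta$ and $\nabla$ for forward and backward differences. A hat marks the result of one step. Edge $i$ joins $f_i$ to $f_{i+1}$, and its *children* are the new edges $2i$ and $2i+1$. We consider three kinds of data.

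**(I) Increasing data.** Here $\ell_i=f_{i+1}-f_i>0$, and we set $z_i=\log(\ell_i/\ell_{i-1})$. A new value is specified by $\lambda_i\in(-1,1)$ through

$$\hat\ell_{2i}=\tfrac12(1-\lambda_i)\ell_i,\qquad \hat\ell_{2i+1}=\tfrac12(1+\lambda_i)\ell_i.\tag{2.1}$$

**(C) Strictly convex data.** Here $d_i=f_{i+1}-2f_i+f_{i-1}>0$, and we set

$$t_i=\frac{d_{i+1}-d_i}{d_{i+1}+d_i}\in(-1,1).$$

A new value is specified by $e_i$ through $\hat f_{2i+1}=\frac12(f_i+f_{i+1})-\frac18e_i$. We multiply second differences by $4$ at each step, so that

$$\hat d_{2i+1}=e_i,\qquad \hat d_{2i}=2d_i-\tfrac12(e_{i-1}+e_i).\tag{2.2}$$

**(P) Convex polygons.** Here $f_i\in\mathbb C$, $\ell_i=|f_{i+1}-f_i|>0$, and the polygon turns left at $f_i$ by an angle $\theta_i\in(0,\pi)$. We define $z$ as in (I), and $t$ as in (C) with $d=\theta$. A new point is specified by $(e_i,\lambda_i)$. It is the apex of the triangle on the right of edge $i$ with base angles

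$$\alpha_i=\tfrac14(1+\lambda_i)e_i\ \text{ at }f_i,\qquad \beta_i=\tfrac14(1-\lambda_i)e_i\ \text{ at }f_{i+1}.$$

Then

$$2\hat\theta_{2i+1}=e_i,\qquad 2\hat\theta_{2i}=2\theta_i-\tfrac12\bigl[(1-\lambda_{i-1})e_{i-1}+(1+\lambda_i)e_i\bigr],\tag{2.3}$$

$$\hat\ell_{2i}=\ell_i\frac{\sin\beta_i}{\sin(e_i/2)},\qquad \hat\ell_{2i+1}=\ell_i\frac{\sin\alpha_i}{\sin(e_i/2)}.\tag{2.4}$$

For $\lambda=0$, the angles thus obey (2.2) with $\hat d=2\hat\theta$.

The refinements over a compact interval depend on finitely many initial points. In the proofs we may therefore assume that $d$, $\ell$ and $\theta$ are initially constant for large positive $i$ and for large negative $i$. Then $\|t^0\|<1$, $\|z^0\|<\infty$ and $\|\theta^0\|<\pi$.

Let $D_n$ be the $2n$-point Deslauriers–Dubuc scheme, which inserts the midpoint value of the interpolating polynomial of degree $2n-1$. We use the following classical facts [3, 5]. Its limit is $\sum_if_i\varphi_n(\cdot-i)$, where $\varphi_n\in C^{m_n}$ has compact support, $m_n\ge2$ for $n\ge3$, and $m_n\to\infty$. Its approximation order is $2n$. Its symbol is $2I_n(\cos^2(\xi/2))$, where

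$$I_n(y)=\int_0^y\bigl(u(1-u)\bigr)^{n-1}du\Big/\int_0^1\bigl(u(1-u)\bigr)^{n-1}du.\tag{2.5}$$

### 2.2. A six-point rule for convex data

We propose

$$e_i^*=\frac{2d_id_{i+1}}{d_i+d_{i+1}}\bigl(1+w(t_{i-1}-t_{i+1})\bigr),\qquad w=\frac3{16}.\tag{2.6}$$

This is a rational function of $f_{i-2},\dots,f_{i+3}$. Replacing $w$ by $0$ gives the harmonic mean scheme. For $e=e^*$, the new ratios depend only on the old ones, and we write $\hat t=Tt$.

**Proposition 2.1.** *Let $\|t\|\le\tau<1$ and $e=e^*$. Then $\hat d>0$. For each child $j$ of edge $i$ and both choices of sign,*

$$\tau\mp\hat t_j\ \ge\ \frac{\tau\mp t_i}{14}+\frac{1-\tau}{28}\bigl[(\tau\pm t_{i-1})+(\tau\pm t_{i+1})\bigr].\tag{2.7}$$

*In particular, $\|Tt\|\le\|t\|$.*

*Proof.* Normalize $d_i=1$ and put $a=t_i$, $b=-t_{i-1}$, $u=-t_{i+1}$, $v=t_{i-2}$. Then

$$e_i=(1+a)\bigl(1+w(u-b)\bigr),\qquad e_{i-1}=(1+b)\bigl(1+w(v-a)\bigr).\tag{2.8}$$

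Both numbers lie in $(0,11/4)$. For $s=\pm\tau$, define

$$G(s)=2\bigl[(1+s)\hat d_{2i}-(1-s)e_i\bigr]=4(1+s)-(3-s)e_i-(1+s)e_{i-1}.$$

Write $\bar a=s-a$, and likewise $\bar b,\bar u,\bar v$. These four numbers are nonnegative for $s=\tau$ and nonpositive for $s=-\tau$. Substituting (2.8) gives the identity

$$\begin{aligned}G(s)={}&\bigl[(3-s)(1+w\bar b)-w(1+s)(1+b)\bigr]\,\bar a+(1+s)\bigl[1-w(3-s)\bigr]\,\bar b\\&+w(3-s)(1+a)\,\bar u+w(1+s)(1+b)\,\bar v.\end{aligned}$$

The coefficient of $\bar a$ is at least $2\cdot\frac58-\frac34=\frac12$. Those of $\bar b$ and $\bar u$ are at least $(1-\tau)/4$, and that of $\bar v$ is positive. Hence $G(\tau)\ge0$, which implies $\hat d_{2i}>0$. Moreover,

$$G(s)=2(e_i+\hat d_{2i})(s-\hat t_{2i}),\qquad 0<2(e_i+\hat d_{2i})=4+e_i-e_{i-1}<7.$$

This proves (2.7) for $j=2i$. Reversing the order of the data preserves the rule, exchanges the children and changes the signs of the ratios. It therefore gives (2.7) for $j=2i+1$. ∎

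Two steps yield a strict contraction. For later use we prove this with a perturbation.

**Proposition 2.2.** *Let $0\le\delta\le1/112$ and $\|t^0\|<1$. Suppose that for every $k$ and every child $j$ of an edge $i$,*

$$|t_j^{k+1}-(Tt^k)_j|\le\delta,\qquad\text{and}\qquad t_j^{k+1}=(Tt^k)_j\ \text{ if }|t_i^k|\ge\tfrac14.$$

*Then $\|t^{k+1}\|\le\max\{\frac12,\|t^k\|\}$ and $\limsup_k\|t^k\|\le1200\,\delta$. If $\delta=0$, then $\|t^k\|\to0$ geometrically.*

*Proof.* Let $\|t^k\|\le\tau$ with $\frac12\le\tau<1$. If $|t_i^k|<\frac14$, then $(\tau\mp t_i^k)/28\ge\delta$. Thus (2.7) holds for the perturbed step with $28$ in place of $14$. In particular, $\|t^{k+1}\|\le\tau$.

Let $j,j^*$ be the two children of $i$, in either order, and let $l$ be a child of $j$. Since $j^*$ is a neighbour of $j$,

$$\tau\mp t_l^{k+2}\ge\frac{1-\tau}{28}\bigl[(\tau\mp t_j^{k+1})+(\tau\pm t_{j^*}^{k+1})\bigr]\ge\frac{1-\tau}{28}\cdot\frac{(\tau\mp t_i^k)+(\tau\pm t_i^k)}{28}=\frac{\tau(1-\tau)}{392}.$$

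It follows that $\|t^k\|\le\frac12$ for all large $k$.

For such $k$, take $\tau=\|t^k\|+\delta\le0.51$. Then $\|t^{k+1}\|\le\tau$, and (2.7) holds in both steps up to an error $\delta$. The same calculation gives

$$\tau-|t_l^{k+2}|\ge\frac{1-\tau}{28}\Bigl(\frac\tau7-2\delta\Bigr)-\delta\ge\frac\tau{400}-2\delta.$$

Hence $\|t^{k+2}\|\le(1-\frac1{400})\|t^k\|+3\delta$, and the remaining assertions follow. ∎

**Theorem 2.3.** *For all strictly convex data, the six-point scheme (2.6) preserves strict convexity and converges to a function $F\in C^2(\mathbb R)$ with $F''>0$.*

*Proof.* By Propositions 2.1 and 2.2, we have $d^k>0$ and $\|t^k\|\le C\rho^k$ for some $\rho<1$. Let $g_k$ be the step function equal to $d_i^k$ on $[2^{-k}i,2^{-k}(i+1))$. By (2.2) and (2.8), $g_{k+1}/g_k=1+O(\|t^k\|)$. Thus $\log g_k$ converges uniformly. Its jumps are $O(\|t^k\|)$, so $g=\lim g_k$ is continuous and positive.

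Let $F_k$ be the piecewise linear interpolant of $f^k$ on $2^{-k}\mathbb Z$. Since $\|F_{k+1}-F_k\|\le4^{-k}\|d^{k+1}\|/8$, these functions converge uniformly to some $F$. The distribution $F_k''$ has mass $2^{-k}d_i^k$ at $2^{-k}i$, so it converges to $g$. Therefore $F''=g$. ∎

**Remark 2.1.** Setting $e_i^*=0$ when $d_id_{i+1}=0$ extends (2.6) continuously to all convex data, and the extension preserves convexity. Strict convexity is needed for smoothness: the only convex interpolant of $f_i=|i|$ is $|x|$.

### 2.3. A four-point rule for increasing data

For $0<\mu\le1/10$, we use the clipped rule

$$\lambda_i^*=\max\bigl\{-\mu,\min\{\mu,(z_i+z_{i+1})/8\}\bigr\}.\tag{2.9}$$

By (2.1), it produces $\hat z=Uz$, where

$$(Uz)_{2i}=z_i+\log\frac{1-\lambda_i^*}{1+\lambda_{i-1}^*},\qquad (Uz)_{2i+1}=\log\frac{1+\lambda_i^*}{1-\lambda_i^*}.$$

**Proposition 2.4.** *If $\|z^0\|<\infty$ and $\|z^{k+1}-Uz^k\|\le\delta<\mu/33$ for all $k$, then $\limsup_k\|z^k\|\le33\,\delta$.*

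*Proof.* Let $\|z\|\le Z$ with $Z>0$, and put $a_0=\min\{1/9,\mu/(3Z)\}$. We have $0.95\le\log(1+y)/y\le1.06$ for $0<|y|\le1/10$. Hence both $\log(1+\lambda_i^*)$ and $-\log(1-\lambda_i^*)$ have the form $a(z_i+z_{i+1})$ with $a\in[a_0,1/7]$. Consequently,

$$(Uz)_{2i}=(1-a-b)z_i-az_{i+1}-bz_{i-1},\quad a,b\in[a_0,\tfrac17],\qquad |(Uz)_{2i+1}|\le\tfrac47Z.$$

In particular, $\|Uz\|\le Z$.

Apply these formulas to $Uz$, whose odd entries are bounded by $\frac47Z$. We obtain $|(U^2z)_{2i}|\le Z-\frac67a_0Z$ for even $i$, and $|(U^2z)_{2i}|\le\frac{34}{49}Z$ for odd $i$. Thus $\|U^2z\|\le Z-\min\{Z,\mu\}/11$. Since $U$ has Lipschitz constant at most $2$,

$$\|z^{k+2}\|\le\|z^k\|-\tfrac1{11}\min\{\|z^k\|,\mu\}+3\delta.$$

The right side is an increasing function of $\|z^k\|$ whose iterates converge to $33\delta$. ∎

## 3. Design of schemes of higher smoothness

### 3.1. Motivation

Fix $n\ge3$. Let $x=z$ in case (I), $x=t$ in case (C), and $x=(t,z,\theta)$ in case (P). We want to use the rules of Section 2 where $x$ is large, and $D_n$ where $x$ is small. The two rules differ by terms of first order in $x$, so switching is not automatically a small perturbation. Nor is there a one-step contraction to absorb it: alternating ratios $t_i=(-1)^i\tau$ give $\|Tt\|=\|t\|$.

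We therefore spread the switch over many orders of magnitude. Where $x$ is comparable to $\|x\|$, the weight is then nearly constant. Where $x$ is much smaller, the choice of weight has little effect.

### 3.2. Slow switching

Let $\sigma_i$ be the largest modulus among those entries of $x$ that are determined by $f_{i-n+1},\dots,f_{i+n}$. These are the $t_j$ with $|j-i|\le n-2$, and the $z_j,\theta_j$ with $i-n+2\le j\le i+n-1$. For $\varepsilon,\eta\in(0,1]$, set

$$\phi(\sigma)=\min\bigl\{1,\max\{0,1+\varepsilon\log(\sigma/\eta)\}\bigr\},\qquad\phi(0)=0.\tag{3.1}$$

Then $\phi=1$ for $\sigma\ge\eta$, and $\phi=0$ for $\sigma\le\eta_0:=\eta\exp(-1/\varepsilon)$. Since $\sigma\log(R/\sigma)\le R$,

$$\sigma\,|\phi(\sigma)-\phi(R)|\le\varepsilon R\qquad(0\le\sigma\le R).\tag{3.2}$$

Let $e_i^D,\lambda_i^D$ be the parameters of the point inserted by $D_n$. With $\omega_i=\phi(\sigma_i)$, our scheme is

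$$e_i=\omega_ie_i^*+(1-\omega_i)e_i^D,\qquad\lambda_i=\omega_i\chi_i\lambda_i^*+(1-\omega_i)\lambda_i^D.\tag{3.3}$$

Case (C) uses only $e_i$. Case (I) uses only $\lambda_i$, with $\chi_i=1$. In case (P),

$$\chi_i=\min\Bigl\{1,\max\bigl\{0,\,2-8\max_{|j-i|\le1}|t_j|\bigr\}\Bigr\},$$

so edge lengths are equalized only where neighbouring angles are already comparable.

In cases (C) and (I), the parameters of $D_n$ have the form

$$e_i^D=d_i+\tfrac12(E_n\Delta d)_i,\qquad\lambda_i^D\ell_i=(L_n\nabla\ell)_i,$$

with finite convolution operators $E_n$ and $L_n$. In particular,

$$(E_3t)_i=t_i+\tfrac3{16}(t_{i-1}-t_{i+1}),\qquad(L_2z)_i=\tfrac18(z_i+z_{i+1}).$$

By Lemma A.2, there is $R_1\in(0,\min\{1/8,4\mu\}]$ such that, for $\sigma_i\le R_1$, the parameters $e_i^D,\lambda_i^D$ are well defined and

$$\begin{aligned}e_i^*/d_i&=1+(E_3t)_i+O(\sigma_i^2),&\lambda_i^*&=(L_2z)_i,\\ e_i^D/d_i&=1+(E_nt)_i+(Bz)_i+O(\sigma_i^2),&\lambda_i^D&=(L_nz)_i+O(\sigma_i^2).\end{aligned}\tag{3.4}$$

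Here $B$ is a finite convolution operator that occurs only in case (P), and all linear terms are $O(\sigma_i)$. We take $\eta\le R_1$, so that $e_i^D,\lambda_i^D$ are needed only where they are defined. We also take $R_1$ so small that one step preserves the kind of the data whenever $\|x\|\le R_1$.

From now on, constants may depend on $n$ and $\mu$, but not on $\varepsilon$, $\eta$ or the data.

**Proposition 3.1.** *There are $\varepsilon$, $r_0>0$ and $M\ge1$ with the following property, for every $\eta\le R_1$. If $\|x^0\|\le r_0$, then $\|x^k\|\le2M\|x^0\|$ for all $k$, and $\|x^k\|\to0$ geometrically.*

*Proof.* Let $\|x\|\le R\le R_1$ and put $\omega=\phi(R)$. Then $\chi_i=1$. By (3.2) and (3.4), replacing $\omega_i$ by the constant $\omega$ changes $e_i/d_i$ and $\lambda_i$ by $O(\varepsilon R+R^2)$. Taylor expansion of (2.1)–(2.4) now gives

$$\|\hat x-\mathcal A_\omega x\|\le C_1(\varepsilon R+R^2),\tag{3.5}$$

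where

$$\mathcal A_\omega(t,z,\theta)=(A_{2,\omega}t+B_\omega z,\ A_{1,\omega}z,\ H\theta).$$

Components that do not occur in cases (I) and (C) are omitted. The blocks are as follows.

- $A_{2,\omega}$ maps $\Delta d$ to $\Delta\hat d$ under the linear scheme $\omega D_3+(1-\omega)D_n$. Indeed, for $d=1+y$ with $y$ small, $t=\Delta y/2$ to first order.
- $A_{1,\omega}$ maps $\nabla\ell$ to $2\nabla\hat\ell$ under $\omega D_2+(1-\omega)D_n$. In case (P), (2.4) differs from (2.1) only by factors $1+O(R^2)$.
- $B_\omega$ collects the contributions of $Bz$ and $\lambda$ to (2.3), and is bounded uniformly in $\omega$.
- $(H\theta)_{2i}=(H\theta)_{2i+1}=\theta_i/2$.

By Lemma A.1, the $k$-th powers of the diagonal blocks are $O((3/4)^k)$. Since $\mathcal A_\omega$ is triangular, there is $M\ge1$ with $\|\mathcal A_\omega^k\|\le M(4/5)^k$ for all $k\ge0$ and $\omega\in[0,1]$.

Choose $\varepsilon$ and $R_0\le R_1$ such that $5MC_1(\varepsilon+R_0)\le1/(8M)$, and put $r_0=R_0/(2M)$. Suppose that $\|x^0\|\le R/(2M)$ with $R\le R_0$. As long as the preceding iterates are bounded by $R$, (3.5) applies with the *same* operator $\mathcal A_{\phi(R)}$. Summing the errors gives

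$$\|x^k\|\le\frac R2\Bigl(\frac45\Bigr)^k+\frac R{8M}\le R.$$

By induction this holds for all $k$. Choose $N$ with $(4/5)^N\le1/(4M)$. Then $\|x^N\|\le(R/2)/(2M)$, so the argument can be repeated with $R/2$. Starting with $R=2M\|x^0\|$ proves both assertions. ∎

**Proposition 3.2.** *There is an absolute constant $\mu$ such that, for all sufficiently small $\eta$ and all $\varepsilon$, the scheme (3.3) preserves data of kinds (I), (C) and (P), and*

$$\limsup_{k\to\infty}\|x^k\|\le C_2\eta.$$

*Proof.* By (3.4),

$$|e_i/e_i^*-1|\le C\eta,\qquad|\lambda_i-\chi_i\lambda_i^*|\le C\eta,\tag{3.6}$$

and both left sides vanish unless $\sigma_i<\eta$. We require $\mu\le1/100$ and $C\eta\le\mu$.

In case (I), $|\lambda_i|\le2\mu<1$ and $\|\hat z-Uz\|\le C\eta$, so Proposition 2.4 applies. We treat the other two cases in four steps, setting $\lambda=0$ in case (C).

*Step 1: ratios.* Suppose that $\|t\|<1$, and let $\gamma$ bound all $|\lambda_i|$ and $|e_i/e_i^*-1|$. Call edge $i$ *modified* if $(e_i,\lambda_i)\ne(e_i^*,0)$. For such an edge, $|t_j|<\frac14$ for $|j-i|\le1$, by the definitions of $\chi_i$ and $\sigma_i$.

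The values $\hat d_{2i-1},\hat d_{2i},\hat d_{2i+1}$, with $\hat d=2\hat\theta$ in case (P), use only the insertions on edges $i-1$ and $i$. If neither edge is modified, Proposition 2.1 applies to them. Otherwise $|t_{i-1}|,|t_i|<\frac14$. By (2.8), the three unmodified values then lie in $[\frac25d_i,\frac85d_i]$, and the modification changes them by $O(\gamma)d_i$.

Hence there are absolute constants $\gamma_0,K$ such that, for $\gamma\le\gamma_0$, the new values are positive and the step satisfies the hypotheses of Proposition 2.2 with $\delta=K\gamma$. We now fix $\mu$ so that also $2\mu\le\gamma_0$ and $2400K\mu<\frac18$.

In case (C), we may take $\gamma=C\eta$, and the proof is complete. In case (P), we take $\gamma=2\mu$. Then

$$\|t^k\|\le\tau:=\max\{\tfrac12,\|t^0\|\}<1\quad\text{for all }k,\qquad\|t^k\|<\tfrac18\quad\text{for large }k.$$

*Step 2: angles.* By (2.8) and (3.6), $e_i\le\frac32\|\theta\|$ and $\alpha_i\ge\frac18(1-\tau)\theta_i$. Therefore

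$$\hat\theta_{2i+1}\le\tfrac34\|\theta\|,\qquad\hat\theta_{2i}\le\theta_i-\alpha_i\le\bigl(1-\tfrac18(1-\tau)\bigr)\|\theta\|.$$

Inductively, all triangles are well defined, all refined polygons are of kind (P), and $\|\theta^k\|\to0$.

*Step 3: lengths.* Since $e_i/2\le3\pi/4$, (2.4) differs from (2.1) by factors $\exp(O(\|\theta\|^2))$. Thus each $z^k$ is bounded. For large $k$, Step 1 gives $\chi_i=1$ for all $i$. Step 2 and (3.6) then give

$$\|z^{k+1}-Uz^k\|\le C\eta+C\|\theta^k\|^2\le2C\eta$$

for large $k$. For small $\eta$, Proposition 2.4 yields $\limsup_k\|z^k\|\le C\eta$, with a new constant $C$.

*Step 4: ratios again.* By (2.9), (3.6) and Step 3, we may take $\gamma=O(\eta)$ in Step 1 from some level on. Proposition 2.2 gives $\limsup_k\|t^k\|\le C\eta$. ∎

We fix the parameters in this order: $\mu$ from Proposition 3.2, then $\varepsilon$ and $r_0$ from Proposition 3.1, and finally a sufficiently small $\eta$ with $C_2\eta<r_0$. They depend only on $n$.

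**Theorem 3.3.** *Let $n\ge3$, and apply the stationary $2n$-point scheme (3.3) to any data of kind (I), (C) or (P). The scheme preserves the kind of the data. On each compact interval it coincides with $D_n$ from some level on. Its limit $F$ is therefore at least as smooth as $\varphi_n$, and in particular $F\in C^{m_n}$. Moreover:*

1. *In case (I), $F'>0$.*
2. *In case (C), $F''>0$.*
3. *In case (P), $F$ is a regular curve with positive curvature. A closed convex polygon yields a closed convex curve.*

*Proof.* We use the reduction of Section 2.1. Proposition 3.2 gives a level at which $\|x^k\|\le r_0$. By Proposition 3.1, $\|x^k\|$ then decays geometrically. Thus $\|x^k\|\le\eta_0$ for all $k\ge k_0$, for some $k_0$. All weights vanish at these levels, and

$$F=\sum_if_i^{k_0}\varphi_n(2^{k_0}\cdot-i).$$

In passing from an edge to either child, each of $2^k\ell^k$, $d^k$ and $2^k\theta^k$ changes by a positive factor $1+O(\|x^k\|)$. Since $\sum_k\|x^k\|<\infty$, these quantities are bounded away from zero over compact intervals, uniformly in $k$. As $F\in C^2$ interpolates all levels, they converge to $|F'|$, $F''$ and $\det(F',F'')/|F'|^2$, respectively. This proves the positivity assertions.

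Finally, (2.3) preserves the sum of the turning angles over a period. For a closed convex polygon, $F$ thus has total curvature $2\pi$. A closed regular curve with positive curvature and total curvature $2\pi$ is simple and convex. ∎

**Corollary 3.4.** *Let $g\in C^{2n}$ satisfy $g'>0$, satisfy $g''>0$, or be a regular curve with positive curvature, on a neighbourhood of a compact interval $J$. For small $h$, the limit $F_h$ of the corresponding scheme for the data $g(ih)$ satisfies*

$$\sup_{y\in J}|F_h(y/h)-g(y)|=O(h^{2n}).$$

*Proof.* The entries of $x^0$ that affect $J$ are $O(h)$. By locality and Proposition 3.1, $\|x^k\|\le\eta_0$ at every level for small $h$. The scheme is then $D_n$ throughout. ∎

**Remark 3.1.** Strictly convex data on nonuniform nodes form a polygon of kind (P). The directions of all descendants of edge $i$ lie between those of the initial edges $i-1$ and $i+1$. The limit is therefore the graph of a $C^{m_n}$ function with positive second derivative.

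### 3.3. Summary of the algorithm

For $C^2$ interpolation of strictly convex values, use (2.6) alone. In general, one insertion proceeds as follows.

*Input:* $f_{i-n+1},\dots,f_{i+n}$.

1. Compute the entries of $x$ on this stencil, and their largest modulus $\sigma_i$.
2. Compute $e_i^*$ from (2.6) and $\lambda_i^*$ from (2.9), as required by the kind of data.
3. Compute $\omega_i=\phi(\sigma_i)$ from (3.1). If $\omega_i<1$, compute $e_i^D$ and $\lambda_i^D$.
4. Form (3.3), and insert the point described in Section 2.1.

*Output:* $\hat f_{2i+1}$.

The rule is continuous. It commutes with translations and positive scalings, and in case (P) also with rotations.

## 4. An example

Let $d_0=9$ and $d_i=1$ otherwise, so that $\|t\|=0.8$. One step gives the following exact values, with $\hat d_{-j}=\hat d_j$.

| Scheme | $\hat d_0$ | $\hat d_1$ | $\hat d_2$ | $\hat d_3$ |
|---|---|---|---|---|
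| $D_3$ | 12.25 | 5.75 | −1 | 0.25 |
| Harmonic mean | 16.2 | 1.8 | 0.6 | 1 |
| Rule (2.6) | 15.93 | 2.07 | 0.54 | 0.85 |

The linear scheme loses convexity at once. The harmonic mean scheme keeps the ratio $d_0^k/d_1^k=9$ at every level. Hence $d_0^k=9(9/5)^k$, and its limit is not $C^2$. Rule (2.6) preserves convexity and reduces $\|t\|$ to $0.77$, since the correction raises the inserted second differences next to the peak.

## 5. Conclusions

An explicit six-point rule gives convex $C^2$ interpolation of all strictly convex data. More generally, preserving strict monotonicity or convexity, for functions or for planar curves, costs no smoothness or stencil width relative to $D_n$ for $n\ge3$. Every finite order of smoothness is therefore attainable.

The parameters supplied by the proof of Theorem 3.3 are very small, and we have not determined values suitable for computation. The six-point rule (2.6) has no such parameters. We also make no claim about the approximation order near zeros of $g''$, or about data with inflections.

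## Appendix A. Technical results

The first lemma uses the positivity of the symbol, as in Rioul [19].

**Lemma A.1.** *For $q\in\{1,2\}$, $n\ge3$ and $\omega\in[0,1]$, we have $\|A_{q,\omega}^k\|\le C(3/4)^k$, where $C$ depends only on $n$.*

*Proof.* Put $\nu=q+1$, $S=\omega D_\nu+(1-\omega)D_n$ and $\varrho=\frac34\,2^{-q}$. By the definition of $A_{q,\omega}$, we must prove

$$\|\Delta^\nu S^kf\|\le C\varrho^k\|\Delta^\nu f\|.\tag{A.1}$$

The symbol of $S$ is $2I(y)$, where $y=\cos^2(\xi/2)$ and $I=\omega I_\nu+(1-\omega)I_n$. The function $b(\xi)=I(y)/y^\nu$ is a nonnegative trigonometric polynomial, and $I(y)+I(1-y)=1$.

On $[0,\frac12]$, the ratio $I_n'/I_\nu'$ is nondecreasing, and both $I_n$ and $I_\nu$ rise from $0$ to $\frac12$. Hence $I\le I_\nu$ there. For $0<y\le\frac12$, it follows that

$$b(\xi)+b(\xi+\pi)=\frac{I(y)}{y^\nu}+\frac{1-I(y)}{(1-y)^\nu}\le\frac{I_\nu(y)}{y^\nu}+\frac{I_\nu(1-y)}{(1-y)^\nu}.$$

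The right side equals $4$ for $\nu=2$, and $11-12y(1-y)$ for $\nu=3$. By symmetry, $b(\xi)+b(\xi+\pi)\le\kappa$ for all $\xi$, with $\kappa=4$ or $11$, respectively. In both cases $\kappa4^{-\nu}\le\varrho$.

We have $\Delta^{2\nu}S=W\Delta^{2\nu}$, where $W$ has symbol $2\cdot4^{-\nu}b$, up to a shift. The symbol of $W^k$ is thus, up to a shift, the nonnegative function

$$(2\cdot4^{-\nu})^k\prod_{j=0}^{k-1}b(2^j\xi).$$

Averaging over $\xi$ and $\xi+\pi$, and using induction, bounds its mean by $(\kappa4^{-\nu})^k\le\varrho^k$. Every Fourier coefficient has modulus at most this mean. Each row of $W^k$ has at most $4n$ nonzero entries, so

$$\|\Delta^{2\nu}S^kf\|\le4n\varrho^k\|\Delta^{2\nu}f\|\le C\varrho^k\|\Delta^\nu f\|.$$

Since $S$ is interpolatory, $(\Delta^jg)_i=\sum_{l=0}^j\binom jl(\Delta^jSg)_{2i+l}$. Comparing $(\Delta^jSg)_{2i}$ and $(\Delta^jSg)_{2i+1}$ with the weighted mean $2^{-j}(\Delta^jg)_i$ yields

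$$\|\Delta^jSg\|\le2^{-j}\|\Delta^jg\|+j\|\Delta^{j+1}Sg\|.$$

We have $2^{-j}<\varrho$ for $j\ge\nu$. Applying this inequality successively for $j=2\nu-1,\dots,\nu$ therefore gives (A.1). ∎

**Lemma A.2.** *For sufficiently small $\sigma_i$, the parameters of the point inserted by $D_n$ are well defined and (3.4) holds.*

*Proof.* The formulas for $e_i^*$ and $\lambda_i^*$ follow from (2.8) and (2.9). For $D_n$ in cases (C) and (I), substitute

$$(\Delta d)_j/d_i=2t_j+O(\sigma_i^2),\qquad(\nabla\ell)_j/\ell_i=z_j+O(\sigma_i^2)$$

into the definitions of $E_n$ and $L_n$.

In case (P), take $i=0$ and normalize $f_0=0$, $f_1=1$. With $\zeta_j=z_j+\mathrm i\theta_j$, we have $\Delta f_j=\exp(\zeta_j)\Delta f_{j-1}$. The inserted point is thus an entire function $\Gamma(\zeta)$ of the stencil variables. It is real for real $\zeta$, and $\Gamma(0)=\frac12$. The signed base angles

$$\alpha=-\operatorname{Im}\log\Gamma,\qquad\beta=\operatorname{Im}\log(1-\Gamma)$$

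are real analytic near $\zeta=0$ and odd in $\theta$.

Write $\theta_j=\theta_0u_j(t)$, where $u_j$ is rational and $u_j(0)=1$. Then $\alpha/\theta_0$ and $\beta/\theta_0$ extend to real analytic functions of $(t,z,\theta_0)$ near the origin, and they are even in $\theta_0$. Their linear parts may therefore be computed at $\theta_0=0$.

For $z=0$, the ordinates $\operatorname{Im}f_j$ have second differences $\theta_j+O(\theta_0^3)$. As $\theta_0\to0$, both $4\alpha/\theta_0$ and $4\beta/\theta_0$ thus tend to the parameter $e_0^D$ of case (C) for the data $d=u(t)$. In particular, both equal $1$ at the origin. Hence $\alpha,\beta>0$ for small $\sigma_0$, and

$$e_0^D/\theta_0=2(\alpha+\beta)/\theta_0,\qquad\lambda_0^D=(\alpha-\beta)/(\alpha+\beta)$$

are analytic near the origin. The first has linear part $(E_nt)_0$ in $t$, and its linear part in $z$ defines $(Bz)_0$.

Finally, $|\Gamma|=\sin\beta/\sin(\alpha+\beta)$. Letting $\theta_0\to0$ gives $\Gamma(z)=(1-\lambda_0^D)/2$. So at $\theta_0=0$, the parameter $\lambda_0^D$ is that of case (I), with linear part $(L_nz)_0$. ∎
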